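\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{Certifying coherent particle production with two-charge spikes in collisions of relativistic nuclei}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive a test for coherent pion emission that uses dense groups of particles, or spikes, counted separately for the two pion charges. The setting is the standard partially coherent source, with arbitrary geometry, resonance halo, momentum resolution and event-by-event fluctuations. We assume that, in a given collision, $\pi^+$ and $\pi^-$ are emitted independently by identical sources. Spike-center distributions and in-spike energy spectra are shown to be reproducible exactly without coherence. In contrast, a matrix linear in the two-charge spike probabilities is positive semidefinite for every chaotic source, and any violation bounds the coherent multiplicity from below. For finite mixtures of sources, the test detects every coherent component that counts in the window can reveal. A four-pion version gives a sharp lower bound on the coherent fraction. It needs no source parametrization and no extrapolation to zero relative momentum. The results are analytic, and no data are analysed.
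\end{abstract}

\section{Introduction}

\v{C}erenkov-like radiation of gluons \cite{dremin} or pions \cite{ion} is a long-standing candidate for a coherent component of hadroproduction. It has been looked for in spikes, that is, groups of particles in a narrow pseudorapidity window \cite{hh,mg,gsg}. Gogiberidze, Sarkisyan and Gelovani \cite{gsg} found two peaks in the spike-center distributions of C-Cu and Mg-Mg collisions, and a peak at 238~MeV in the energy of $\pi^-$ inside Mg-Mg spikes. They interpreted the excess over independent emission as a signal of coherence.

A second line of search uses Bose-Einstein correlations \cite{gkw,apw,elb}. Heinz and Zhang \cite{hz} obtained the coherent fraction from the normalized three-pion correlator $r_3$ at zero relative momentum. Akkelin, Lednicky and Sinyukov \cite{als} used like- and unlike-sign pairs; see \cite{gan} for a multipion extension. ALICE reported a possible coherent fraction of $(23\pm8)\%$ from $r_3$ \cite{al1}. Its four-pion analysis favoured $32\%$, with multipion phases neglected and equal coherent and chaotic radii, but this value did not describe the three-pion data well \cite{al2}. Recent analyses of $pp$ data also use a parametrized source \cite{mmb}, and related criteria in optics assume one Gaussian state with resolved modes \cite{hs}. All these methods rely on a source shape or on resolving the intercept. Moreover, fluctuations of the source add correlations of their own \cite{psh}.

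The aim of this paper is to obtain a lower bound on coherent emission that is free of these requirements. We first determine what the usual spike observables can establish. We then construct inequalities obeyed by all fluctuating chaotic sources, and convert their violation into a bound on the coherent fraction. To our knowledge, no earlier bound holds for arbitrary fluctuations, geometry and halo together.

The tools are classical. The kernel used below is the Bezoutian of Hermite's criterion for real roots \cite{kn}, and it is closely related to L\"owner's kernel \cite{don}. Using several copies of a state to measure a nonlinear criterion is familiar in optics \cite{agc}. The new observation is that the two pion charges supply the two copies the Bezoutian needs, so that its positivity survives any averaging over events.

\section{Source model and spike details}

Let $\omega$ denote the configuration of a collision: impact parameter, nucleon positions, flow, position of a \v{C}erenkov ring, isospin orientation and so on. Its distribution is arbitrary, and $\av{\cdots}$ is the average over events. We make two assumptions.

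\begin{itemize}
\item[(A)] Given $\omega$, the amplitude for pions of one charge is $\alpha(p)+\chi(p)$. The coherent part $\alpha$ is fixed, and the chaotic part $\chi$ is a centered circular Gaussian field. Given the amplitude, pions form a Poisson process with density $|\alpha+\chi|^2+\rho_{\rm h}$. Here $\rho_{\rm h}$ is an incoherent halo, for example from long-lived resonances. The mean multiplicity is finite.
\item[(B)] Given $\omega$, the $\pi^+$ and $\pi^-$ are independent and have the same distribution.
\end{itemize}

Assumption (A) is the classical-current model \cite{gkw,apw} with a halo \cite{clz}. Assumption (B) is the usual description of an isospin-symmetric source, as in \cite{als}, with final-state interactions corrected for. The coherent amplitude, the covariance of $\chi$ and the halo may all depend on $\omega$ in any way. We call a source \emph{chaotic} if $\alpha=0$ for all $\omega$.

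A window is specified by the probability $\varepsilon(p)$ that a pion of true momentum $p$ is registered in it. This includes efficiency and resolution, taken equal for both charges. The window is fixed independently of the particles in the event. Let $n_\pm$ be the counts in it. The \emph{two-charge spike probabilities} are
\begin{equation}
P(m,n)={\rm Prob}(n_+=m,\ n_-=n).
\end{equation}

Fix $\omega$. Let $\lambda_i>0$, $i\ge1$, be the eigenvalues of the covariance of $\sqrt\varepsilon\,\chi$; they are the mean occupations of the chaotic modes. Let $a_i$ be the squared modulus of the component of $\sqrt\varepsilon\,\alpha$ along mode $i$. Let $a_0$ be the squared norm of the part orthogonal to all these modes, and let $h=\int\varepsilon\rho_{\rm h}$. The coherent multiplicity, mean multiplicity and coherent fraction for one charge are
\begin{equation}
A=a_0+\sum_i a_i,\qquad t_1=h+A+\sum_i\lambda_i,\qquad g=A/t_1 .
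\end{equation}
Sums over $i$ always start at $1$.

The count is Poisson with mean $h+a_0+\sum_i|\sqrt{a_i}+\sqrt{\lambda_i}\,\xi_i|^2$, where the $\xi_i$ are independent standard complex Gaussians. Integrating over them gives the multimode Glauber-Lachs generating function \cite{gl},
\begin{equation}
G(z)=\sum_n P_n z^n=e^{(h+a_0)(z-1)}\prod_i\gamma_i(z)\,e^{a_i(z-1)\gamma_i(z)},
\label{G}
\end{equation}
where $\gamma_i(z)=[1+\lambda_i(1-z)]^{-1}$. The function $G$ is holomorphic away from the points $1+1/\lambda_i$, and
\begin{equation}
\varphi\equiv G'/G=h+a_0+\sum_i\left(\lambda_i\gamma_i+a_i\gamma_i^2\right).
\label{phi}
\end{equation}
By (B), $P(m,n)=\av{P_mP_n}$.

\section{The results}

\subsection{Spike-center distributions and in-spike spectra}

\noindent\textbf{Result 1.} \emph{For every source of Section 2 there is a source with neither a coherent nor a Gaussian part that gives exactly the same distribution of $\pi^-$ events. The same holds for events in which the charge signs are ignored.}

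\smallskip
To see this, include the realized fields $\chi_\pm$ in the configuration. Take as the new source a pure halo of density $\rho_{\rm h}+|\alpha+\chi_-|^2$. For charge-blind events, take the average of the densities of the two charges instead. In each case the old and new events are Poisson processes with the same random density, which proves the statement.

Thus neither the spike-center distributions nor the in-spike energy spectra of \cite{gsg} can establish coherence without a model of the fluctuations. Conversely, a purely coherent source of fixed amplitude is a Poisson process. At given multiplicity its particles are independent, so it shows \emph{no} excess over the mixed-event reference.

Two peaks are easy to produce incoherently. Let $x\in[0,1]$ be the cumulative pseudorapidity. Take a halo of density $\nu[1\pm f(x)]$, with a random equiprobable sign in each event, $|f|\le1$ and $\int f=0$. The multiplicity is Poisson and the spectrum is flat at each multiplicity, so the reference is a homogeneous Poisson process. Consider a window with mean count $\mu$ in which $f$ has average $\bar f$. The probability of a $k$-particle spike, divided by the reference value, is
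\begin{equation}
\tfrac12\left[(1+\bar f)^k e^{-\mu\bar f}+(1-\bar f)^k e^{\mu\bar f}\right].
\end{equation}
The values $k=6$, $\mu\simeq1$ correspond to one of the Mg-Mg selections of \cite{gsg}. For them the ratio is $1$ where $\bar f=0$ and $1.87$ where $\bar f=\pm0.3$. A function $f$ with one positive and one negative bump therefore gives two peaks, at any chosen positions.

This does not exclude \v{C}erenkov radiation. It shows that a different observable is needed to certify it.

\subsection{Two-charge spike probabilities}

For $j,k\ge0$ define the measurable symmetric matrix
\begin{equation}
\begin{split}
B_{jk}=\sum_{n=0}^{\min(j,k)}\big[&(j+k+2-n)\,P(j+k+2-n,\,n)\\
&-(n+1)\,P(j+k+1-n,\,n+1)\big].
\end{split}
\label{B}
\end{equation}

\noindent\textbf{Result 2.} \emph{For every source, every window and every finite real sequence $v$ with $|v_j|\le1$,}
\begin{equation}
\av{A^2}\ \ge\ -\sum_{j,k}v_jv_kB_{jk}.
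\label{Abound}
\end{equation}
\emph{In particular, $B$ is positive semidefinite for every chaotic source.}

\smallskip
For example, every chaotic source satisfies
\begin{equation}
\begin{split}
[3P(3,0)-P(2,1)]^2\le{}&[2P(2,0)-P(1,1)]\\
&\times[4P(4,0)+2P(3,1)-2P(2,2)].
\end{split}
\end{equation}

To derive (\ref{Abound}), introduce at fixed $\omega$ the kernel
\begin{equation}
B_\omega(z,w)=\frac{G'(z)G(w)-G(z)G'(w)}{z-w}
=G(z)G(w)\,\frac{\varphi(z)-\varphi(w)}{z-w}.
\label{ker}
\end{equation}
The first numerator equals
\[
\sum_{m>n}\big[(m+1)P_{m+1}P_n-(n+1)P_{n+1}P_m\big](z^mw^n-z^nw^m).
\]
The quotient $(z^mw^n-z^nw^m)/(z-w)$ is the sum of $z^jw^k$ over $j,k\ge n$ with $j+k=m+n-1$. Each Taylor coefficient of $B_\omega$ is therefore a finite sum of products $P_mP_n$. Averaging over $\omega$ shows that $B_{jk}$ is the coefficient of $z^jw^k$ in $B(z,w)=\av{B_\omega(z,w)}$.

Next, $\gamma_i(z)-\gamma_i(w)=\lambda_i(z-w)\gamma_i(z)\gamma_i(w)$. Eq.~(\ref{phi}) then gives
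\[
\frac{\varphi(z)-\varphi(w)}{z-w}
=\sum_i\lambda_i\gamma_i(z)\gamma_i(w)\big[\lambda_i+a_i\gamma_i(z)+a_i\gamma_i(w)\big].
\]
Put $X_i=G\gamma_i$, $Y_i=G\gamma_i^2$ and $Z_i=\lambda_iX_i+a_iY_i$. Completing the square, we obtain the basic identity
\begin{equation}
B_\omega(z,w)=\sum_i\big[Z_i(z)Z_i(w)-a_i^2\,Y_i(z)Y_i(w)\big].
\label{id}
\end{equation}
The halo and the chaotic field enter only through the functions $Z_i$ and $Y_i$. The negative term is present only if there is coherent emission.

Contract the Taylor coefficients of (\ref{id}) with $v_jv_k$. The first term gives a sum of squares. Since $\gamma_i$ generates a geometric distribution, $Y_i$ is a probability generating function. Its coefficients contracted with $v$ thus give a number of modulus at most $1$. The whole expression is at least $-\sum_ia_i^2\ge-A^2$, and averaging over $\omega$ proves (\ref{Abound}).

The right side of (\ref{Abound}) is the event average of a bounded function of $(n_+,n_-)$. Ordinary confidence bounds apply if $v$ is chosen in advance or on a separate sample. Moving the window along the pseudorapidity axis gives a lower bound on the coherent yield at each position, in place of the spike-center distribution.

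We now show that nothing detectable is missed when the number of configurations is finite. The number of modes may be infinite.

\smallskip
\noindent\textbf{Result 3.} \emph{Let $\omega$ take finitely many values, each with positive probability. If $a_i>0$ for some $\omega$ and some $i\ge1$, then (\ref{Abound}) gives a strictly positive bound for some finite $v$. Otherwise all $P(m,n)$ coincide with those of a chaotic source.}

\smallskip
The second statement follows from (\ref{G}) on replacing $h$ by $h+a_0$. For the first, suppose that all finite sections of $B$ are positive semidefinite. Let $\Omega$ be the complex plane with all points $1+1/\lambda_i(\omega)$ removed. These points form a discrete set, so $\Omega$ is connected, and $B(z,w)$ is holomorphic on $\Omega\times\Omega$.

We use a known continuation property of positive kernels \cite{don} and recall its proof. Call $\zeta\in\Omega$ good if the matrix of Taylor coefficients of $B$ at $(\zeta,\bar\zeta)$ is positive semidefinite. Let $D\subset\Omega$ be a disc centered at a good point. The double Taylor series converges there, so $B(z,\bar w)$ is a positive semidefinite kernel on $D$. Derivatives are limits of finite differences, so every point of $D$ is good. The good points therefore form an open and closed subset of $\Omega$, which contains $0$. Hence $B(z,\bar w)$ is positive semidefinite on every disc in $\Omega$.

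Now let $\lambda$ be an eigenvalue that carries coherent weight for some $\omega$, and put $z_0=1+1/\lambda$. For each $\omega$, let $d_\omega\ge0$ be the multiplicity of $\lambda$, and let $\lambda^2\beta_\omega$ be the sum of the corresponding $a_i$. Set $z=z_0-1/T$ and $w=z_0-1/T'$. For large $T,T'$, Eqs.~(\ref{G}) and (\ref{phi}) give
\begin{align*}
G(z)&=C_\omega T^{d_\omega}e^{\beta_\omega T}\,[1+O(1/T)],\\
\frac{\varphi(z)-\varphi(w)}{z-w}&=TT'\,[d_\omega+\beta_\omega(T+T')]+O(1),
\end{align*}
with real $C_\omega\ne0$. Take $T,T'\in\{L,2L\}$ and let $L\to\infty$. The average is dominated by the configurations with the largest $\beta_\omega=\beta>0$ and, among these, the largest $d_\omega=d$. Their contributions are proportional to $C_\omega^2$ and cannot cancel. Therefore
\[
B(z,w)=C\,(TT')^{d+1}e^{\beta(T+T')}(T+T')\,[1+o(1)],\qquad C>0 .
\]
For $T=L$ and $T'=2L$ this yields
\begin{equation}
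\frac{B(z,w)^2}{B(z,z)B(w,w)}\ \longrightarrow\ \frac{(3L)^2}{2L\cdot4L}=\frac98>1 .
\end{equation}
For large $L$, both points lie in the disc $|z-z_0+r|<r$, which is inside $\Omega$ for small $r$. This contradicts positivity and proves Result 3.

If the covariance has no null vectors in the window, then $a_0=0$, and every coherent component is detected at some finite order. We do not bound that order, and we do not claim Result 3 for continuous mixtures. Result 2, and Result 4 below, hold for all mixtures.

\subsection{Four-pion moments and the coherent fraction}

Assume $\av{n_\pm^4}<\infty$. Let $F_{mn}=\langle n_+^{[m]}n_-^{[n]}\rangle$, where $n^{[m]}=n(n-1)\cdots(n-m+1)$. Define
\begin{equation}
\begin{gathered}
b_0=F_{20}-F_{11},\qquad b_1=\tfrac12(F_{30}-F_{21}),\\
b_2=\tfrac16F_{40}+\tfrac13F_{31}-\tfrac12F_{22}.
\end{gathered}
\end{equation}
For $b_0>0$ put
\begin{equation}
\Delta=\frac{b_1^2}{b_0}-b_2,\qquad R=\frac{\Delta}{F_{22}} .
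\end{equation}
The ratio $R$ does not depend on the overall detection efficiency. We also need the function
\begin{equation}
\Phi(g)=\frac{g^2(1-g)^3}{(1+g)(2-g^2)^2},\qquad
\bar\Phi(g)=\max_{0\le g'\le g}\Phi(g').
\end{equation}
It is log-concave on $(0,1)$, since
\[
(\ln\Phi)''=-\frac2{g^2}-\frac3{(1-g)^2}+\frac1{(1+g)^2}+\frac{4(2+g^2)}{(2-g^2)^2}\le-16+1+12<0 .
\]
Thus $\Phi$ increases up to a single maximum, $\Phi(g_0)\simeq0.0073$ at $g_0\simeq0.41$. Also $\Phi(g)\le g^2/4$, because $(2-g^2)^2\ge4(1-g^2)$.

\smallskip
\noindent\textbf{Result 4.} \emph{For every source and window with $b_0>0$,}
\begin{equation}
R\ \le\ \frac{\av{m_2^2\,\bar\Phi(g)}}{\av{m_2^2}},\qquad m_2=G''(1).
\label{main}
\end{equation}
\emph{Hence $R\le0$ for every chaotic source. If $R>0$, let $g_R\le g_0$ solve $\Phi(g_R)=R$. Then configurations with $g\ge g_R$ have positive probability, and the $m_2^2$-weighted root-mean-square coherent fraction is at least $2\sqrt R$. The bound $g_R$ is the best possible for every $R\in(0,\Phi(g_0)]$.}

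\smallskip
For the derivation, expand (\ref{ker}) around $z=w=1$. The Taylor coefficients of $G$ are now the factorial moments divided by $m!$. So (\ref{B}) applies with $P(m,n)$ replaced by $F_{mn}/(m!\,n!)$, and its $(0,0)$, $(0,1)$ and $(1,1)$ entries are $b_0$, $b_1$ and $b_2$. To first order,
\[
X_i=1+(t_1+\lambda_i)(z-1),\qquad Y_i=1+(t_1+2\lambda_i)(z-1).
\]
Contract (\ref{id}) with the vector $(-c,1)$ and write $x_i=t_1+\lambda_i-c$. Mode $i$ contributes
\[
\lambda_i^2x_i^2+2a_i\lambda_ix_i(x_i+\lambda_i)=u_i\left[(x_i+q_i)^2-q_i^2\right],
\]
where
\begin{equation}
u_i=\lambda_i(\lambda_i+2a_i),\qquad q_i=\frac{a_i\lambda_i}{\lambda_i+2a_i}.
\end{equation}
The average of the sum over modes is $b_2-2cb_1+c^2b_0$, whose minimum over $c$ is $-\Delta$. We obtain the exact relation
\begin{equation}
\Delta=\av{\sum_iu_iq_i^2}-\min_c\av{\sum_iu_i\,(t_1+\lambda_i+q_i-c)^2}.
\label{exact}
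\end{equation}
The first term vanishes without coherence. The second collects the spread between modes and between events, and it can only lower $\Delta$.

Let $t_2=\sum_iu_i=\varphi'(1)$. Then $m_2=t_1^2+t_2$ and $F_{22}=\av{m_2^2}$. It remains to show, for each $\omega$, that
\begin{equation}
\sum_iu_iq_i^2\le(t_1^2+t_2)^2\,\bar\Phi(g).
\label{ev}
\end{equation}
This is trivial if $t_2=0$. Otherwise, both sides are homogeneous of degree four in $(\lambda_i,a_i,a_0,h)$, so we may set $t_1=1$. Then $\sum_j(\lambda_j+a_j)\le1$, and for every $i$,
\[
a_i\le g,\qquad \lambda_i\le1-a_i,\qquad
t_2=\sum_j\left[(\lambda_j+a_j)^2-a_j^2\right]\le1-a_i^2 .
\]
The quantity $q_i$ increases with $\lambda_i$, and $t/(1+t)^2$ increases on $[0,1]$. Therefore
\[
\frac{t_2\,q_i^2}{(1+t_2)^2}\le\frac{1-a_i^2}{(2-a_i^2)^2}\cdot\frac{a_i^2(1-a_i)^2}{(1+a_i)^2}=\Phi(a_i)\le\bar\Phi(g).
\]
Multiplying by $u_i/t_2$ and summing over $i$ gives (\ref{ev}), and with it (\ref{main}).

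If $g<g_R$ held almost surely, the right side of (\ref{main}) would be smaller than $R$, which is impossible. The root-mean-square bound follows from $\bar\Phi(g)\le g^2/4$. Finally, take one fixed mode with $a=g_R$, $\lambda=1-g_R$ and no halo. The second term of (\ref{exact}) vanishes and $R=\Phi(g_R)$, so the bound is attained. This completes the derivation. A measured value $R>\Phi(g_0)$ would show that (A) or (B) fails.

There is also a form of the bound that does not involve the halo. We have $q_i=Q(a_i,u_i)$, where
\[
Q(a,u)=\frac au\left(\sqrt{u+a^2}-a\right)^2 .
\]
At fixed $a$, $Q$ increases with $u$, because $\lambda=\sqrt{u+a^2}-a$ does. Since $u_i\le t_2$ and $a_i\le A$, Eq.~(\ref{exact}) gives
\begin{equation}
\Delta\le\av{t_2\max_{a\le A}Q(a,t_2)^2}\le\av{t_2A^2},\qquad \av{t_2}=b_0 .
\label{halo}
\end{equation}
Writing $a=\sqrt u\,\sinh\theta$ gives $Q=\sqrt u\,(e^{-\theta}-e^{-3\theta})/2$. So at fixed $u$, $Q$ increases with $a$ as long as $a\le\lambda$. For one fixed mode with $a\le\lambda$ and any halo, the first inequality in (\ref{halo}) therefore returns the exact value of $a$. This is the situation in which the $r_3$ method applies, but (\ref{halo}) remains valid outside it.

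\subsection{Comparison and sensitivity}

For a source that does not fluctuate, let $t_k=\varphi^{(k-1)}(1)/(k-1)!$. For $k\ge2$ this is $\sum_i(\lambda_i^k+ka_i\lambda_i^{k-1})$. The intercept of \cite{hz} is then $r_3=2t_3/t_2^{3/2}$, while $\Delta=t_3^2/t_2-t_4$.

The table compares two such sources, with occupations in a common arbitrary unit. Source I has a coherent share of $23\%$ in the core and a core fraction of $0.84$, the central values quoted by ALICE \cite{al1,al2}. Source II is chaotic, with two unresolved modes fixed by matching $t_2$ and $t_3$.

\begin{center}
\begin{tabular}{c|ccc|cccc}
 & $\lambda_i$ & $a$ & $h$ & $t_1$ & $t_2$ & $t_3$ & $\Delta$\\ \hline
I & $0.77$ & $0.23$ & $0.1905$ & $1.1905$ & $0.9471$ & $0.8656$ & $+0.0196$\\
II & $0.9494,\ 0.2137$ & $0$ & $0.0274$ & $1.1905$ & $0.9471$ & $0.8656$ & $-0.0235$
\end{tabular}
\end{center}

The two sources have the same moments up to third order, for all charge combinations. The $r_3$ method assigns $23\%$ coherence to both, whereas the sign of $\Delta$ separates them. For source I, $R=0.0035$, and Result 4 certifies $g\ge0.165$ against the true value $0.193$. This is an illustration, not a reanalysis of the ALICE data.

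Eq.~(\ref{exact}) also shows when the four-pion test has power. Suppose that $\lambda$, $a$ and $h$ of one mode are multiplied by a common fluctuating factor $S$. Then $\Delta>0$ exactly when
\begin{equation}
1-\frac{\av{S^3}^2}{\av{S^2}\av{S^4}}<\left(\frac{q}{t_1+\lambda+q}\right)^2 .
\end{equation}
For source I this allows relative fluctuations of about $7\%$. Larger ones can be reduced by forming event classes from other detectors, provided the class is independent of $n_\pm$ given $\omega$.

For a coherent field with a random isospin direction \cite{als}, one has $a=\frac32\bar a\sin^2\vartheta$ with $\vartheta$ the polar angle in isospace. Then $\av{a^2}=\frac65\bar a^2$, and for one mode
\[
\Delta=\lambda^2\left[\av{a^2}-4\,{\rm Var}\,a\right]+O(\bar a^3)=\tfrac25\lambda^2\bar a^2+O(\bar a^3).
\]
A weak component of this kind is therefore detected as well.

A weakly occupied second mode lowers $\Delta$ by about $\lambda^2\lambda_2^2$, to be compared with the signal $\lambda^2a^2$. The four-pion test is thus sensitive in windows comparable to the Bose-Einstein correlation volume or smaller. In wide pseudorapidity bins it stays valid, but higher orders of (\ref{B}) will generally be needed.

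The required statistics can be estimated for one nearly chaotic mode with $\lambda\ll1$. The five charge compositions of a four-pion spike then have equal probability $\lambda^4$. They enter the charge-symmetrized $b_2$ with weights $2,1,-2,1,2$, and $F_{22}\simeq4\lambda^4$. With $N_4$ such spikes, the leading error of $R$ is $\sqrt{70/N_4}/4\simeq2.1/\sqrt{N_4}$. A five-standard-deviation signal for source I needs of order $10^7$ four-pion spikes, summed over windows. The Mg-Mg sample of \cite{gsg} contains about $10^5$ negative pions and is too small for this.

Effects outside (A) and (B) must be corrected for or estimated in any application. They include Coulomb interaction, track merging, conservation laws, decays that put two pions in the same window, and fluctuations that distinguish the two charges.

\section{Conclusions}

We have studied what spikes can establish about coherent particle production in nuclear collisions. Spike-center distributions and in-spike energy spectra, for one charge or for both charges summed, can always be reproduced by a fluctuating incoherent source.

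Recording the two pion charges separately removes this ambiguity, provided that they are emitted independently by identical sources. The matrix (\ref{B}) is positive semidefinite for every chaotic source, whatever its geometry, halo and event-by-event fluctuations. A violation bounds the coherent multiplicity from below. For finite mixtures, a violation occurs whenever counts in the window can reveal coherence at all.

The four-pion ratio $R$ gives a sharp lower bound on the coherent fraction, and it rejects chaotic sources that imitate coherence in three-pion correlations. Whether the peaks of \cite{gsg} or the suppression seen in \cite{al1,al2} come from coherent emission remains an experimental question. A significantly positive $R$ would establish coherence under assumptions (A) and (B) alone.

\end{document}
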